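\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fo}{\mathfrak{osc}}
\newcommand{\fsl}{\mathfrak{sl}_2(\bR)}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cen}{cen}
\renewcommand{\epsilon}{\varepsilon}

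\begin{document}

\title[Null arrays on locally compact groups]{Commutative null arrays on
locally compact groups and the infinite divisibility of their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A null array on a locally compact group is a triangular array of
probability measures that commute within each row and are uniformly
close to the point mass at the identity. The central limit problem asks
whether, as in Khintchine's theorem for the real line, a limit of the
row products must be infinitely divisible, at least after a translation.

We show that the answer is positive for every totally disconnected
group. More generally, it is positive for every group that has an open
subgroup whose quotient by a compact normal subgroup is an exponential
Lie group. We call such groups tame.

We show that the answer is negative in general. On $SL_4(\bR)$, on the
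group of motions of $\bR^4$ and on a solvable Lie group of dimension
five there are measures $\nu_n\to\delta_e$ whose $n$-th convolution
powers converge to a law no translate of which has a square root. The
two results are complementary: Khintchine's theorem holds on $G\times G$
if and only if $G$ is tame, and tameness can fail only through the
presence of one of three Lie algebras of dimension at most four.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

Consider a triangular array of real random variables that are
independent within each row and uniformly small in probability.
Khintchine \cite{Khi37} proved that if the row sums converge in
distribution, then the limit is infinitely divisible. Conversely, every
infinitely divisible law is such a limit. This is the basic fact behind
the use of L\'evy processes as models for the sum of many small effects.

The statement makes sense on a locally compact group $G$, with
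convolution in place of addition. Throughout the paper, groups are
locally compact and second countable. A \emph{null array} on $G$ is a
family $(\nu_{nk})_{n\ge1,\,1\le k\le k_n}$ of probability measures such
that
\begin{itemize}
\item the measures in each row commute under convolution;
\item $\max_k\nu_{nk}(G\setminus V)\to0$ for every neighborhood $V$ of
the identity $e$.
\end{itemize}
These are also called commutative infinitesimal triangular systems. The
array \emph{converges} to the probability measure $\mu$ if the row
products $\nu_{n1}\cdots\nu_{nk_n}$ converge weakly to $\mu$. The first
condition holds automatically when the measures in a row are equal.
Without it the limits would include the laws of processes with
arbitrary nonstationary increments.

A probability measure is \emph{infinitely divisible} if it has
convolution roots of all orders. It is \emph{embeddable} if it is the
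member $\mu_1$ of a weakly continuous convolution semigroup
$(\mu_t)_{t\ge0}$, where $\mu_0$ is allowed to be the Haar measure of a
compact subgroup. One cannot expect all limits to have these properties
without some adjustment. For example, the matrix
$-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has no
square root in $SL_2(\bR)$, but it is a limit of elliptic elements, so
the point mass there is the limit of a null array. The \emph{central
limit problem} for $G$ therefore asks whether the limit of a null array
always has a translate that is infinitely divisible, or even embeddable.

The abelian case was settled by Parthasarathy, Ranga Rao and Varadhan
\cite{PRV63}. Compact groups were studied by Carnal \cite{Car64},
isotropic measures on symmetric spaces by Gangolli \cite{Gan64}, and
nilpotent groups of step two by Neuenschwander \cite{Neu92}. Kendall
\cite{Ken68} made the conclusion of Khintchine's theorem one of the
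axioms of a Delphic semigroup, and Davidson \cite{Dav69} and Ruzsa and
Sz\'ekely \cite{RS88} gave conditions under which a commutative
semigroup satisfies it.

The strongest results that we know for noncommutative groups are those
of Shah \cite{Sha96,Sha99,Sha01}. For a totally disconnected group $G$,
she proves in \cite{Sha99} that the limit is embeddable in each of the
following cases: $G$ is a compact extension of a closed solvable normal
subgroup; $G$ is discrete and the array is normal (a commutation
condition involving the reflected measures); $G$ is a discrete linear
group in characteristic zero; the measures in each row are equal. For
real algebraic groups her results need further hypotheses, such as
nilpotence of the group or fullness of the limit. To our knowledge, the
problem without such hypotheses has remained open both for discrete
groups and for linear Lie groups. It is distinct from the embedding
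problem \cite{DM92,DGS12}, in which the measure is assumed from the
outset to have exact roots.

Here we answer the question in both settings, and the answers are
opposite. Call $G$ \emph{tame} if it has an open subgroup $U$ with a
compact normal subgroup $N$ such that $U/N$ is an exponential Lie group,
possibly trivial. All totally disconnected groups, compact groups,
abelian groups and connected nilpotent Lie groups are tame. We prove
that on a tame group every limit of a null array is infinitely divisible
and has an embeddable translate. If $G$ is not tame, we construct on
$G\times G$, and on every group that contains $G\times G$, a null array
with equal measures in each row whose limit has no translate with a
square root.

A related question arises in the treatment of the semigroup of metric measure
spaces by Evans and Molchanov \cite{EM17}. They show that the divisors
of a compact set form a compact set, and they follow chains of divisors
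with semicharacters, which are monotone for the divisibility order.
These two facts give the Delphic form of Khintchine's theorem for their
semigroup. We too use compactness of divisors, here the partial products of a null
array. On a group the divisors are compact only up to translation, and
we use a family of concentration
functionals that have the same monotonicity. The question then becomes
whether the translations can be kept bounded. On a tame group they can.
On the square of any other group they can escape to infinity and return,
and they leave a record of the passage of time in the limit.

\begin{remark}
We do not classify the groups on which Khintchine's theorem holds, only
the groups on whose squares it holds. A group that is not tame may be
too small to contain the product used in our counterexample. In
particular, we do not decide whether limits on $SL_2(\bR)$ or
$SL_3(\bR)$ always have infinitely divisible translates.
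\end{remark}

The paper is arranged as follows. In Section~\ref{S:divisors} we
introduce the concentration functionals and show that the partial
products of a convergent null array are tight whenever the group has a
compact open subgroup.

In Section~\ref{S:division} we interpolate between partial products by
thinning, and use the topological argument behind Alon's necklace
theorem \cite{Alo87} to divide a row into shares with almost equal
products. This settles the totally disconnected case
(Theorem~\ref{T:td}). Section~\ref{S:tame} extends the result to tame
groups (Theorem~\ref{T:tame}).

The counterexamples are constructed in Section~\ref{S:counterexample}
(Theorem~\ref{T:counterexample}). In Section~\ref{S:dichotomy} we show
that they are available on the square of every group that is not tame,
and so obtain our main result (Theorem~\ref{T:dichotomy}).

Sections~\ref{S:rational} and~\ref{S:exponential} contain auxiliary
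facts about rational convolution semigroups and exponential groups.
Apart from Lemma~\ref{L:shift}, they use nothing from the earlier
sections.

\section{Divisors and concentration}
\label{S:divisors}

Write $\cP(G)$ for the set of probability measures on $G$ with the weak
topology, which is metrizable. Convolution is jointly continuous and is
denoted by juxtaposition. We abbreviate $\delta_x\sigma$ to $x\sigma$,
and call the measures $x\sigma y$ the \emph{translates} of $\sigma$. A
subset of $\cP(G)$ is tight if and only if it is relatively compact. A
subset of $G$ is \emph{bounded} if it is relatively compact. The
identity component of $G$ is $G^0$, and the normalized Haar measure of a
compact subgroup $K$ is $\omega_K$.

Part (a) of the first lemma is a uniform version of the shift
compactness theorem, see \cite[Section~III.2]{Par67}.

\begin{lemma}
\label{L:shift}
Let $\cC\subset\cP(G)$ be tight. Say that $\sigma\in\cP(G)$ is a divisor
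of $\cC$ if $\rho\sigma\in\cC$ for some $\rho\in\cP(G)$.
\begin{itemize}
\item[a)] There is a compact set $\cT\subset\cP(G)$ such that every
divisor of $\cC$ has the form $x\lambda$ with $x\in G$ and
$\lambda\in\cT$.
\item[b)] Let $H$ be a closed subgroup, $B$ a compact subset of $G$ and
$c>0$. There is a compact set $\cT'\subset\cP(G)$ such that every
divisor $\sigma$ of $\cC$ with $\sigma(HB)\ge c$ has the form $h\lambda$
with $h\in H$ and $\lambda\in\cT'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j\ge2$ choose a compact set $C_j$ to which every member of
$\cC$ gives mass at least $1-4^{-j}$. The set
\[
\cT:=\{\lambda:\lambda(C_j)\ge1-2^{-j}\text{ for all }j\ge2\}
\]
is compact. If $\rho\sigma\in\cC$, then Markov's inequality gives
\[
\rho\{y:(y\sigma)(G\setminus C_j)>2^{-j}\}\le2^{-j}.
\]
These bounds add up to $\frac12$, so $y\sigma\in\cT$ for some $y$.

\noindent
(b) Choose a compact set $C$ with $\lambda(C)>1-c$ for all
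$\lambda\in\cT$. If $\sigma=x\lambda$ and $\sigma(HB)\ge c$, then $xC$
meets $HB$, and so $x\in HBC^{-1}$. Take $\cT':=BC^{-1}\cT$.
\end{proof}

\begin{definition}
For a null array $(\nu_{nk})$ and $S\subseteq\{1,\dots,k_n\}$, the
\emph{partial product} $\Pi_n^S$ is $\prod_{k\in S}\nu_{nk}$. The empty
product is $\delta_e$, and the product of the whole row is $\Pi_n$.
\end{definition}

Because the rows are commutative, every partial product is a divisor of
$\{\Pi_n:n\ge1\}$. This set is tight when the array converges. Note also
that passing to a subsequence of the rows and to a subset of each row
produces another null array.

Let $U$ be a compact open subgroup of $G$. For $\sigma\in\cP(G)$, list
the masses of the cosets $gU$ in decreasing order as
$q_1(\sigma)\ge q_2(\sigma)\ge\cdots$, adding zeros if there are only
finitely many cosets. Set
\[
T_m(\sigma):=q_1(\sigma)+\cdots+q_m(\sigma).
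\]
Thus $T_m(\sigma)$ is the largest mass that $\sigma$ gives to a union of
at most $m$ cosets.

\begin{lemma}
\label{L:monotone}
Let $\rho,\sigma\in\cP(G)$.
\begin{itemize}
\item[a)] For all $m$, $T_m(\rho\sigma)\le T_m(\sigma)$.
\item[b)] For all $g\in G$,
$|(\sigma\rho)(gU)-\sigma(gU)|\le\rho(G\setminus U)$.
\end{itemize}
\end{lemma}

\begin{proof}
Left translations permute the cosets, which gives (a). Right
translations by elements of $U$ preserve each coset, which gives (b).
\end{proof}

When $\rho$ and $\sigma$ commute, the two parts of the lemma apply to
the same measure. The next proof depends on this.

\begin{proposition}
\label{P:tight}
If $G$ has a compact open subgroup $U$, then the set of all partial
products of a convergent null array on $G$ is tight.
\end{proposition}

\begin{proof}
Since $\{\Pi_n\}$ is tight, there is $\alpha>0$ with
$T_1(\Pi_n)\ge\alpha$ for all $n$. By Lemma~\ref{L:monotone}(a),
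$q_1(\sigma)\ge\alpha$ for every partial product $\sigma$. Fix an
integer $M\ge2/\alpha$ and put $\eta:=\alpha/(2M)$. As
$q_{M+1}(\sigma)\le\alpha/2$, for every partial product $\sigma$ there
is $m\le M$ with
\begin{equation}
\label{E:gap}
q_m(\sigma)-q_{m+1}(\sigma)\ge\eta.
\end{equation}
Discarding finitely many rows does not affect tightness, so we may
assume that $\nu_{nk}(G\setminus U)\le\eta/8$ for all $n$ and $k$.

Fix $n$ and $S$, and let
$\sigma_0=\delta_e,\sigma_1,\dots,\sigma_l=\Pi_n^S$ be the partial
products obtained by inserting the elements of $S$ one at a time. By
Lemma~\ref{L:monotone}, each $T_m(\sigma_j)$ is nonincreasing in $j$,
and the mass of each coset changes by at most $\eta/8$ at each step. The
sum $T_1+\cdots+T_{M+1}$ takes values in $[0,M+1]$. Hence we can divide
$\{0,\dots,l\}$ into at most $J:=\lceil4(M+1)/\eta\rceil+1$ runs of
consecutive indices, during each of which this sum falls by at most
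$\eta/4$.

Consider one run, and choose $m$ so that \eqref{E:gap} holds at its
first index. During the run each of $T_1,\dots,T_{M+1}$ falls by at most
$\eta/4$, so each of $q_1,\dots,q_{M+1}$ varies by at most $\eta/4$.
Therefore $q_m-q_{m+1}\ge\eta/2$ throughout the run. A single step is
too small to close this gap, so the set of the $m$ heaviest cosets does
not change during the run. Let $g_iU$ be a heaviest coset at the first
index of the $i$-th run, with $g_1=e$. It follows that $g_iU$ has mass
at least $\eta/2$ throughout the $i$-th run, and at least $\eta/4$ at
the first index of the next one.

Take $\cT$ as in Lemma~\ref{L:shift}(a), and choose a compact set $B=BU$
with $\lambda(B)>1-\eta/4$ for all $\lambda\in\cT$. If $\sigma=x\lambda$
with $\lambda\in\cT$, then every coset of mass at least $\eta/4$ meets
$xB$ and so lies in $xB$. Applying this at the first index of run $i+1$
gives $g_{i+1}\in g_iB^{-1}B$. Consequently,
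\[
\Pi_n^S\bigl((B^{-1}B)^JU\bigr)\ge\eta/2 .
\]
The compact set here does not depend on $n$ or $S$, and the result
follows from Lemma~\ref{L:shift}(b) with $H=\{e\}$.
\end{proof}

\begin{remark}
The conclusion is false for $G=\bR$, as is shown by a row consisting of
$n$ point masses at $n^{-1/2}$ and $n$ point masses at $-n^{-1/2}$. In
Section~\ref{S:tame} we will have to select the partial products that we
use.
\end{remark}

\section{Thinning and fair division}
\label{S:division}

For $w\in[0,1]^{k_n}$, define the \emph{thinned product}
\[
\Pi_n^w:=\prod_{k=1}^{k_n}\bigl((1-w_k)\delta_e+w_k\nu_{nk}\bigr).
\]
This is the mean of the random partial product in which the $k$-th
factor is retained with probability $w_k$, independently of the others
(compare \cite[Section~11]{EM17}). It depends continuously on $w$ and is
a convex combination of partial products.

The proof of the next lemma is the topological proof of the necklace
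theorem of \cite{Alo87}, in the form given in \cite[Chapter~6]{Mat03}.
That proof does not need the values of the shares to be additive. It
rests on a theorem of Dold \cite{Dol83}: for a nontrivial finite group,
there is no equivariant continuous map from an $r$-connected space to a
free complex of dimension at most $r$.

\begin{lemma}
\label{L:necklace}
Let $(\nu_{nk})$ be a null array and $p$ a prime. Let
$\Phi_1,\Phi_2,\ldots$ be continuous real functions on a convex set
$\cO\subseteq\cP(G)$ that contains all the partial products. Along a
subsequence of the rows there are disjoint sets $S_{n1},\dots,S_{np}$
and probability measures $\rho_{n0},\dots,\rho_{np}$ with the following
properties.
\begin{itemize}
\item[a)] For each $i$, $\rho_{ni}\to\delta_e$.
\item[b)] The measure $\rho_{n0}$ is a partial product and
$\Pi_n=\Pi_n^{S_{n1}}\cdots\Pi_n^{S_{np}}\rho_{n0}$.
\item[c)] The measures $\sigma_{ni}:=\Pi_n^{S_{ni}}\rho_{ni}$,
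$1\le i\le p$, belong to $\cO$, and for each $j$ we have
$\Phi_j(\sigma_{n1})=\cdots=\Phi_j(\sigma_{np})$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $d\ge1$ and a row $n$, and put $r:=d(p-1)$. Let $E$ be the join of
$r+1$ copies of $\bZ/p$, which is $(r-1)$-connected. A point of $E$
consists of nonnegative numbers $t_0,\dots,t_r$ with sum $1$ and labels
$i_0,\dots,i_r\in\bZ/p$, where $i_l$ is ignored if $t_l=0$. Given such a
point, cut $[0,k_n]$ into consecutive intervals of lengths $k_nt_l$ and
give the $l$-th interval the label $i_l$. Let $w^i_k$ be the length of
the part of $[k-1,k]$ that has label $i$. We obtain a continuous map
\[
E\to(\bR^d)^p,\qquad
(t,i_0,\dots,i_r)\mapsto
\bigl(\Phi_1(\Pi_n^{w^i}),\dots,\Phi_d(\Pi_n^{w^i})\bigr)_{i\in\bZ/p},
\]
which is equivariant for cyclic shifts of the labels.

Suppose that this map missed the diagonal. Projecting onto the
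orthogonal complement of the diagonal and normalizing would give an
equivariant map from $E$ to a sphere of dimension $r-1$. The action on
this sphere is free because $p$ is prime, and this contradicts Dold's
theorem. So there is a point of $E$ at which each of
$\Phi_1,\dots,\Phi_d$ takes the same value on all the measures
$\Pi_n^{w^i}$.

For this point let $S_{ni}:=\{k:w^i_k=1\}$. There are at most $r$ cuts,
so at most $r$ indices belong to none of these sets. Let $\rho_{n0}$ be
the product of the $\nu_{nk}$ over those indices, and let $\rho_{ni}$ be
the product of the $(1-w_k^i)\delta_e+w_k^i\nu_{nk}$ over the same
indices. Then (b) holds and $\sigma_{ni}=\Pi_n^{w^i}\in\cO$.

Finally, choose $n=n(d)$ increasing so quickly that, in a fixed metric
on $\cP(G)$, every product of at most $r$ thinned measures from row $n$
is within $1/d$ of $\delta_e$. This is possible because the array is
null. Letting $d\to\infty$ gives (a) and (c).
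\end{proof}

\begin{definition}
A null array with limit $\mu$ \emph{splits} if for every prime $p$ there
are, along a subsequence of the rows, disjoint sets
$S_{n1},\dots,S_{np}$ such that the $p$ sequences $\Pi_n^{S_{ni}}$
converge to a common limit $\lambda$ with $\lambda^p=\mu$.
\end{definition}

A \emph{rational semigroup} is a family $(\mu_r)$ in $\cP(G)$, indexed
by the positive rationals, with $\mu_r\mu_s=\mu_{r+s}$. It is
\emph{locally tight} if $\{\mu_r:r\le1\}$ is tight.

\begin{lemma}
\label{L:rational}
Suppose that every convergent null array on $G$ splits. If a null array
converges to $\mu$, then there is a rational semigroup with $\mu_1=\mu$
such that each $\mu_r$, $r\le1$, is a limit of partial products of the
array.
\end{lemma}

\begin{proof}
Let $p_1,p_2,\ldots$ be a sequence in which every prime appears
infinitely often. Split the array into $p_1$ shares with common limit
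$\lambda_1$. The first shares form a null array with limit $\lambda_1$,
and we split it into $p_2$ shares with common limit $\lambda_2$.
Continuing, we get measures with $\lambda_j^{p_j}=\lambda_{j-1}$, where
$\lambda_0=\mu$. The formula $\mu_{k/(p_1\cdots p_j)}:=\lambda_j^k$
defines a rational semigroup.

A rational $r<1$ is a finite sum $\sum_ja_j/(p_1\cdots p_j)$ with
$0\le a_j<p_j$. At stage $j$ select $a_j$ of the shares, not including
the first. The selected sets are disjoint, and the partial product over
their union converges along a subsequence to
$\prod_j\lambda_j^{a_j}=\mu_r$.
\end{proof}

\begin{theorem}
\label{T:td}
If $G$ is totally disconnected, then the limit of every convergent null
array on $G$ is embeddable.
\end{theorem}

\begin{proof}
By van Dantzig's theorem $G$ has a compact open subgroup, so the partial
products are tight by Proposition~\ref{P:tight}. Apply
Lemma~\ref{L:necklace} with $\Phi_j(\sigma)=\int h_j\,d\sigma$, where
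$(h_j)$ is a sequence of continuous, compactly supported functions that
determines measures. Along a further subsequence each $\Pi_n^{S_{ni}}$
converges. The limits coincide by parts (a) and (c) of that lemma, and
their product is $\mu$ by part (b). Thus every convergent null array
splits.

The rational semigroup provided by Lemma~\ref{L:rational} is locally
tight, again by Proposition~\ref{P:tight}. Now apply
Corollary~\ref{C:embed}(c).
\end{proof}

\begin{corollary}
\label{C:open}
Let $U$ be an open subgroup of an arbitrary group $G$. For every
convergent null array on $G$,
\[
\liminf_{n\to\infty}\,\min_S\,\Pi_n^S(U)>0 .
\]
\end{corollary}

\begin{proof}
Since $U\supseteq G^0$, we may pass to $G/G^0$ and assume that $G$ is
totally disconnected. Suppose that $\Pi_n^{S_n}(U)\to0$ along a
subsequence. By Proposition~\ref{P:tight} we may assume that
$\Pi_n^{S_n}\to\lambda$, and then $\lambda(U)=0$ because $U$ is open. By
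Theorem~\ref{T:td}, $\lambda=\lambda_1$ for a continuous convolution
semigroup $(\lambda_t)$ with $\lambda_0=\omega_K$. As $\omega_K(U)>0$,
we have $\lambda_{1/m}(U)>0$ for large $m$. Hence
$\lambda(U)\ge\lambda_{1/m}(U)^m>0$, a contradiction.
\end{proof}

\section{Tame groups}
\label{S:tame}

A Lie algebra is \emph{exponential} if it is solvable and no operator
$\ad X$ has a nonzero purely imaginary eigenvalue. An \emph{exponential
group} is a connected, simply connected Lie group with such a Lie
algebra. The properties of these groups that we need are in
Section~\ref{S:exponential}.

\begin{definition}
The group $G$ is \emph{tame} if there are an open subgroup $U$ and a
compact normal subgroup $N$ of $U$ such that $R:=U/N$ is an exponential
group.
\end{definition}

It is clear that a product of two tame groups is tame.

\begin{proposition}
\label{P:split}
Every convergent null array on a tame group splits.
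\end{proposition}

\begin{proof}
Let $\mu$ be the limit and let $p$ be a prime. By
Corollary~\ref{C:open}, after discarding finitely many rows we have
$\Pi_n^S(U)\ge c>0$ for all $n$ and $S$. Put
$\cO:=\{\sigma:\sigma(U)>0\}$. For $\sigma\in\cO$, let
$\bar\sigma\in\cP(R)$ be the image of $\sigma$ conditioned on $U$. This
depends continuously on $\sigma$, because $U$ is open and closed. If
$u\in U$ has image $\bar u\in R$, then
$\overline{u\sigma}=\bar u\bar\sigma$.

Let $\cen:\cP(R)\to R$ be the centering map of Lemma~\ref{L:center}.
Choose sequences $(f_j)$ on $R$ and $(h_j)$ on $G$ of continuous,
compactly supported functions that determine measures. Apply
Lemma~\ref{L:necklace} to the countable family consisting of the
coordinates of $\log\cen(\bar\sigma)$ and the functions
\[
\int f_j\,d\bigl(\cen(\bar\sigma)^{-1}\bar\sigma\bigr),
\qquad\int h_j\,d\sigma .
\]
For large $n$ the point $x_n:=\cen(\bar\sigma_{ni})$ then does not
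depend on $i$.

By Lemma~\ref{L:shift}(b) we can write
$\Pi_n^{S_{ni}}=u_{ni}\lambda_{ni}$ with $u_{ni}\in U$ and, after
passing to a subsequence, $\lambda_{ni}\to\lambda_i$. Note that
$\lambda_i(U)\ge c$ and $\lambda_{ni}\rho_{ni}\to\lambda_i$. The
equivariance and continuity of $\cen$ give
\begin{equation}
\label{E:centers}
x_n^{-1}\bar u_{ni}
=\cen\bigl(\overline{\lambda_{ni}\rho_{ni}}\bigr)^{-1}
\longrightarrow\cen(\bar\lambda_i)^{-1}.
\end{equation}
Therefore the two sequences $x_n^{-1}\bar\sigma_{ni}$ and
$\beta_{ni}:=x_n^{-1}\bar u_{ni}\bar\lambda_{ni}$ both converge to
$\cen(\bar\lambda_i)^{-1}\bar\lambda_i$. The integrals of each $f_j$
against the first sequence are eventually independent of $i$, so this
limit does not depend on $i$.

Restricting every factor in Lemma~\ref{L:necklace}(b) to $U$ shows that
\[
c^{p+1}\,(x_n\beta_{n1})\cdots(x_n\beta_{np})\,\bar\rho_{n0}
\le\bar\Pi_n .
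\]
Here $\bar\Pi_n\to\bar\mu$ and $\bar\rho_{n0}\to\delta_e$, so the
measures $(x_n\beta_{n1})\cdots(x_n\beta_{np})$ are tight. By
Lemma~\ref{L:roots}, $(x_n)$ is bounded. It follows from
\eqref{E:centers} and the compactness of $N$ that each sequence
$(u_{ni})_n$ is bounded.

Along a further subsequence each $\Pi_n^{S_{ni}}$ therefore converges,
and $\sigma_{ni}$ has the same limit. The functions $h_j$ show that
these limits coincide, and their product is $\mu$.
\end{proof}

\begin{theorem}
\label{T:tame}
Let $G$ be tame and let $\mu$ be the limit of a null array on $G$.
\begin{itemize}
\item[a)] There is a locally tight rational semigroup with $\mu_1=\mu$.
In particular, $\mu$ is infinitely divisible.
\item[b)] There is $x\in G$ such that $x\mu$ is embeddable.
\item[c)] If $G$ is a Lie group, or has no nontrivial compact connected
subgroup, then $\mu$ is embeddable.
\end{itemize}
\end{theorem}

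\begin{proof}
Parts (b) and (c) follow from (a) and Corollary~\ref{C:embed}. For (a),
take the rational semigroup given by Proposition~\ref{P:split} and
Lemma~\ref{L:rational}. We have to show that it is locally tight.

The image of $G^0$ in the connected group $R=U/N$ is dense, and it is
closed because $N$ is compact. Thus $G^0/(G^0\cap N)\cong R$. Since $R$
has no nontrivial compact subgroup, $G^0\cap N$ is the largest compact
subgroup of $G^0$, and so it is normal in $G$. Let
$R=R_0\supset\cdots\supset R_l=\{e\}$ be the derived series of $R$, and
let $H_i$ be the inverse image of $R_i$ in $G^0$. The $H_i$ are closed
normal subgroups of $G$, $H_0=G^0$, $H_l$ is compact, and each
$H_i/H_{i+1}$ is a vector group.

The image of the semigroup in $G/H_0$ is locally tight, by
Proposition~\ref{P:tight} and the last assertion of
Lemma~\ref{L:rational}. Suppose that its image in $G/H_i$ is locally
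tight. The identity component $R/R_i$ of this group has no nontrivial
compact subgroup. By Corollary~\ref{C:embed}(c), the image of $\mu_r$
converges to a Haar measure as $r\downarrow0$. Lemma~\ref{L:lift} now
shows that the image in $G/H_{i+1}$ is locally tight. By induction the
image in $G/H_l$ is locally tight, and hence so is the semigroup itself.
\end{proof}

\begin{corollary}
On a totally disconnected group or a tame Lie group, the limits of null
arrays are exactly the embeddable measures.
\end{corollary}

\begin{proof}
It remains to exhibit the member $\mu_1$ of a continuous convolution
semigroup as a limit. Let the $n$-th row consist of $n^2$ copies of
$(1-\frac1n)\delta_e+\frac1n\mu_{1/n}$. The row product is the mean of
$\mu_{1/n}^{\xi_n}$, where $\xi_n$ is binomial with parameters $n^2$ and
$\frac1n$. This converges to $\mu_1$ because $\xi_n/n\to1$ in
probability.
\end{proof}

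\begin{remark}
The translation in Theorem~\ref{T:tame}(b) cannot be dropped. On a
solenoid every point mass is the limit of a null array, but it is
embeddable only if the point lies in the arc component of the identity.
\end{remark}

\section{Limits without square roots}
\label{S:counterexample}

Let $\fo$ be the oscillator algebra. It has a basis $X,P,Q,Z$ in which
$Z$ is central and
\begin{equation}
\label{E:brackets}
[X,P]=2\pi Q,\qquad[X,Q]=-2\pi P,\qquad[P,Q]=Z .
\end{equation}
Setting $Z=0$ gives the Lie algebra $\fe$ of the group $E(2)$ of
orientation preserving motions of the plane. By a \emph{model group} we
mean the simply connected Lie group with Lie algebra $\fsl$, $\fe$ or
$\fo$. We say that $G$ \emph{contains a model group} if there is a
continuous homomorphism with discrete kernel from a model group into
$G$.

The model groups have one-parameter subgroups that travel arbitrarily
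far and return to a fixed point at time $1$. Conjugation along such a
path magnifies a small element by an amount that depends on the time.

\begin{lemma}
\label{L:loops}
Let $L$ be a model group with Lie algebra $\fl$. There are
$X_s,Y_s\in\fl$, $s\ge1$, and a continuous function $y:\bR\to\fl$ of
period $1$ with the following properties.
\begin{itemize}
\item[a)] The element $\exp X_s$ does not depend on $s$, and
$\|X_s\|=O(s^2)$.
\item[b)] As $s\to\infty$, $e^{t\ad X_s}Y_s\to y(t)$ uniformly in $t$.
\item[c)] The function $y$ takes each value at most twice in $[0,1)$,
and $y(t)=0$ if and only if $t\in\bZ$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\fe$ and $\fo$, put
$X_s:=e^{s\ad P}X=X-2\pi sQ-\pi s^2Z$. Since $e^{\ad X}$ is the
identity, $\exp X$ is central, and so $\exp X_s=\exp X$. From
\eqref{E:brackets},
\[
\begin{split}
e^{t\ad X_s}X
&=e^{s\ad P}e^{t\ad X}e^{-s\ad P}X\\
&=X+2\pi s\bigl((\cos2\pi t-1)Q-(\sin2\pi t)P\bigr)\\
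&\quad+2\pi s^2(\cos2\pi t-1)Z .
\end{split}
\]
For $\fe$ take $Y_s:=X/(2\pi s)$, which gives
$y(t)=(\cos2\pi t-1)Q-(\sin2\pi t)P$. For $\fo$ take
$Y_s:=X/(2\pi s^2)$, which gives $y(t)=(\cos2\pi t-1)Z$.

For $\fsl$, put
\[
X_s:=\pi\begin{pmatrix}0&s\\-s^{-1}&0\end{pmatrix},\qquad
Y_s:=\begin{pmatrix}0&0\\-s^{-2}&0\end{pmatrix}.
\]
The $X_s$ are conjugate to each other and $e^{\ad X_s}$ is the identity,
so (a) holds. We have
\[
e^{t\ad X_s}Y_s=
\begin{pmatrix}
-s^{-1}\sin\pi t\cos\pi t&\sin^2\pi t\\
-s^{-2}\cos^2\pi t&s^{-1}\sin\pi t\cos\pi t
\end{pmatrix},
\]
and (b) and (c) follow.
\end{proof}

We now describe the limit law. Suppose that $G_1\times G_2$ is mapped
into $G$ by a continuous injective homomorphism, and identify $G_1$ and
$G_2$ with their images. Suppose that $a,b\in G_2$ generate a free
monoid $\Sigma$, whose empty word is $e$. The Borel sets $G_1w$,
$w\in\Sigma$, are then disjoint. Let $\gamma:[0,1]\to G_1$ be a
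continuous curve such that
\begin{equation}
\label{E:curve}
\gamma\text{ takes each value finitely often},\qquad
\gamma^{-1}(e)=\{\tfrac14\}.
\end{equation}
Put $\epsilon:=\frac1{100}$. Take three independent Poisson processes on
$[0,1]$ with rates $3\epsilon$, $\epsilon$ and $\epsilon$. To a point
$t$ attach the jump $a$, $b$ or $\gamma(t)a$, according to whether it
belongs to the first, second or third process. Let $\mu_\gamma$ be the
law of the product of all the jumps in increasing order of time.

The letters $b$ serve as a clock. The number of them that precede a jump
$\gamma(t)a$ carries information about $t$, and this will force a square
root to separate the first half of the time interval from the second.
The proof begins by passing from a root to two factors that differ by an
automorphism, as in the affine roots of Dani and Schmidt \cite{DS02}.

\begin{proposition}
\label{P:noroot}
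No translate of $\mu_\gamma$ has a square root in $\cP(G)$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_\gamma$. Given that there is a jump of the third kind,
and given everything except the time of the first such jump, that time
has a density. By \eqref{E:curve}, the product is then diffuse. Hence
the atomic part of $\mu$ is $e^{-5\epsilon}\kappa$, where
\[
\kappa:=\exp(3\epsilon\delta_a+\epsilon\delta_b)
\]
is a convolution exponential. We regard $\kappa$ as a function on
$\Sigma$. Thus $\kappa(e)=1$, $\kappa(a)=3\epsilon$,
$\kappa(b)=\epsilon$, and $\kappa(w)\le9\epsilon^2/2<\epsilon/2$ for all
other words $w$. Note also that $\mu$ is carried by $G_1\Sigma$ and that
its restriction to $G_1$ is $e^{-5\epsilon}\delta_e$.

Suppose that some translate has a square root. After a conjugation we
have $g\mu=\nu^2$ with $g\in G$ and $\nu\in\cP(G)$. The measure $\nu^2$
has an atom of mass $e^{-5\epsilon}>0.95$ at $g$, so $\nu$ has an atom
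$x$ of at least this mass. Then $\nu^2\{x^2\}>0.9$, which forces
$x^2=g$. Let $\alpha$ be conjugation by $x$, and put
$\lambda_1:=x^{-2}\nu x$ and $\lambda_2:=x^{-1}\nu$. Then
\[
\mu=\lambda_1\lambda_2,\qquad\lambda_2=\alpha(\lambda_1),\qquad
\lambda_1\{e\}=\lambda_2\{e\}=:c>0 .
\]
Since $c\lambda_i\le\mu$, each $\lambda_i$ is carried by $G_1\Sigma$,
has all its atoms in $\Sigma$, and has restriction $c\delta_e$ to $G_1$.
In particular, $c^2=e^{-5\epsilon}$.

We first show that $\alpha$ fixes $a$ and $b$. Write the atomic part of
$\lambda_i$ as $c\kappa_i$. Then
$\kappa_1\kappa_2=\kappa$, $\kappa_i\le\kappa$ and
$\kappa_2(\alpha(w))=\kappa_1(w)$. As
$\kappa_1(a)+\kappa_2(a)=3\epsilon$, one of the two terms is at least
$3\epsilon/2$. Therefore $\alpha(a)$ or $\alpha^{-1}(a)$ is a nonempty
word whose $\kappa$-weight is at least $3\epsilon/2$, and so
$\alpha(a)=a$. In the same way, $\alpha(b)$ or $\alpha^{-1}(b)$ is a
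word different from $e$ and $a$ whose $\kappa$-weight is at least
$\epsilon/2$, and so $\alpha(b)=b$. It follows that $\kappa_1=\kappa_2$.
Comparing the weights of the powers of $b$ in $\kappa_1^2=\kappa$ gives
\begin{equation}
\label{E:clock}
\kappa_1(b^j)=\frac{(\epsilon/2)^j}{j!},\qquad j\ge0 .
\end{equation}

Next, let $\tau_i$ be the diffuse measure on $G_1$ such that $c\,\tau_ia$
is the diffuse part of the restriction of $\lambda_i$ to $G_1a$. We
claim that
\begin{equation}
\label{E:conjugate}
\tau_2=\alpha(\tau_1).
\end{equation}
Indeed, let $W$ be the set of $h\in G$ such that $ha^{-1}$ commutes with
$a$ and $b$. This set is invariant under $\alpha$. If $h\in G_1w$
belongs to $W$, then $w$ commutes with $a$, so $w=a^k$. Moreover,
$a^{k-1}$ commutes with $b$, so $k=1$. Thus $W\cap G_1\Sigma=G_1a$, and
\eqref{E:conjugate} follows from $\lambda_2=\alpha(\lambda_1)$ and
$\alpha(a)=a$.

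For a Borel set $B\subseteq G$, the diffuse part of $\mu$ gives the set
$(B\cap G_1)b^ja$ the mass
\begin{equation}
\label{E:mass}
c^2\epsilon\int_{\gamma^{-1}(B)}\frac{(\epsilon t)^j}{j!}\,dt .
\end{equation}
For $j=0$, the identity $\mu=\lambda_1\lambda_2$ yields
\begin{equation}
\label{E:sum}
\tau_1(B)+\tau_2(B)=\epsilon\int_{\gamma^{-1}(B)}dt .
\end{equation}
For general $j$, it shows that \eqref{E:mass} is at least
$c^2\kappa_1(b^j)\tau_2(B)$. By \eqref{E:clock},
\[
\tau_2(B)\le\epsilon\int_{\gamma^{-1}(B)}(2t)^j\,dt .
\]
Take $B:=G\setminus\gamma([\frac12,1])$, which is an open neighborhood
of $e$ by \eqref{E:curve}. Letting $j\to\infty$ gives $\tau_2(B)=0$. By
\eqref{E:conjugate}, $\tau_1(\alpha^{-1}(B))=0$ as well. So
$\tau_1+\tau_2$ vanishes on a neighborhood of $e$. This contradicts
\eqref{E:sum}, because $\gamma$ is continuous and $\gamma(\frac14)=e$.
\end{proof}

\begin{theorem}
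\label{T:counterexample}
Suppose that $G_1$ contains a model group, that $G_2$ contains a free
monoid on two generators, and that there is a continuous injective
homomorphism from $G_1\times G_2$ into $G$. Then there are
$\nu_n\in\cP(G)$ such that $\nu_n\to\delta_e$ and $\nu_n^n$ converges to
a probability measure no translate of which has a square root.
\end{theorem}

\begin{proof}
Let $\phi:L\to G_1$ be the homomorphism from the model group, and use
the notation of Lemma~\ref{L:loops}. The map $\phi\circ\exp$ is
injective near $0$. Hence, for a small constant $\delta>0$, the curve
\[
\gamma(t):=\phi\bigl(\exp(\delta y(t-\tfrac14))\bigr)
\]
satisfies \eqref{E:curve}. With $s=n^{1/4}$, put
\[
h_n:=\phi\bigl(\exp(X_s/n)\bigr),\qquad
g_n:=\phi\bigl(\exp(\delta e^{-\frac14\ad X_s}Y_s)\bigr).
\]
By Lemma~\ref{L:loops}, $h_n\to e$, the element $z:=h_n^n$ does not
depend on $n$, and $h_n^kg_nh_n^{-k}\to\gamma(t)$ whenever $k/n\to t$.
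Define
\[
\nu_n:=\Bigl(\bigl(1-\tfrac{5\epsilon}{n}\bigr)\delta_e
+\tfrac{3\epsilon}{n}\delta_a+\tfrac{\epsilon}{n}\delta_b
+\tfrac{\epsilon}{n}\delta_{g_na}\Bigr)h_n .
\]
Clearly $\nu_n\to\delta_e$. Since $h_n$ commutes with $a$ and $b$, the
measure $\nu_n^nz^{-1}$ is the law of a product
$\xi_0\xi_1\cdots\xi_{n-1}$ of independent random elements. Here $\xi_k$
equals $a$, $b$ or $h_n^kg_nh_n^{-k}a$ with respective probabilities
$3\epsilon/n$, $\epsilon/n$ and $\epsilon/n$, and equals $e$ otherwise.
The times $k/n$ of the three kinds of jumps converge jointly in
distribution to the three Poisson processes in the definition of
$\mu_\gamma$. Therefore $\nu_n^n\to\mu_\gamma z$, and
Proposition~\ref{P:noroot} applies.
\end{proof}

\begin{example}
\label{Ex:groups}
Let $\zeta$ be transcendental, and consider the maps $a(u)=u+1$ and
$b(u)=\zeta u$. A word in $a$ and $b$ acts as
$u\mapsto\zeta^ku+F(\zeta)$. Here $k$ is the number of letters $b$, and
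the $j$-th coefficient of the polynomial $F$ counts the letters $a$ that
are preceded by exactly $j$ letters $b$. These data determine the word,
so $a$ and $b$ generate a free monoid. This observation goes back to
\cite{MS14}. Taking $|\zeta|=1$ gives a free monoid in $E(2)$. Taking
$\zeta>0$ gives one in the $ax+b$ group, and hence in $PSL_2(\bR)$ and
$SL_2(\bR)$.

Theorem~\ref{T:counterexample} therefore applies to $SL_d(\bR)$ and to
the group of motions of $\bR^d$ for every $d\ge4$. It also applies to
the product of $E(2)$ and the $ax+b$ group, which is connected, solvable
and of dimension five.
\end{example}

\section{The dichotomy}
\label{S:dichotomy}

It remains to see that every group is covered either by
Section~\ref{S:tame} or by Section~\ref{S:counterexample}. For solvable
algebras, the next lemma is part of the criterion of Dixmier and Saito
\cite{Dix57,Sai57}. We give the short argument.

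\begin{lemma}
\label{L:algebra}
Let $\fl$ be a finite-dimensional real Lie algebra with no subalgebra
isomorphic to $\fsl$, $\fe$ or $\fo$. Then $\fl$ is the direct sum of a
compact semisimple ideal and an exponential ideal.
\end{lemma}

\begin{proof}
We first show that every solvable subalgebra $\mathfrak s$ is
exponential. Suppose that $\ad X$, for some $X\in\mathfrak s$, has a
nonzero imaginary eigenvalue on $\mathfrak s$. It then has one on the
nilpotent ideal $\mathfrak n:=[\mathfrak s,\mathfrak s]$. Let
$\mathfrak n^k$ be the last term of the lower central series of
$\mathfrak n$ on which it has such an eigenvalue. After rescaling $X$,
there are $P,Q\in\mathfrak n^k$, not both zero, with
$[X,P+iQ]=-2\pi i(P+iQ)$. The element $Z:=[P,Q]$ lies in
$\mathfrak n^{k+1}$ and commutes with $X$. So $[Z,P+iQ]$ lies in the
complexification of $\mathfrak n^{k+1}$ and satisfies the same
eigenvalue equation, and therefore it is zero. Thus $X,P,Q,Z$ span a
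copy of $\fe$ if $Z=0$ and a copy of $\fo$ otherwise, contrary to the
hypothesis.

Let $\mathfrak r$ be the radical of $\fl$ and $\mathfrak k$ a Levi
subalgebra. A noncompact semisimple Lie algebra contains $\fsl$, so
$\mathfrak k$ is compact. For $X\in\mathfrak k$, the operator $\ad X$ on
$\mathfrak r$ is semisimple with imaginary eigenvalues. The algebra
$\bR X+\mathfrak r$ is solvable, hence exponential, so this operator
vanishes. Therefore $[\mathfrak k,\mathfrak r]=0$.
\end{proof}

\begin{lemma}
\label{L:group}
If the Lie algebra of a connected Lie group is the direct sum of a
compact semisimple ideal and an exponential ideal, then the group has a
compact normal subgroup with an exponential quotient.
\end{lemma}

\begin{proof}
The connected subgroup corresponding to the semisimple ideal is compact
and normal. The quotient by it has the form $R/\Gamma$, where $R$ is an
exponential group and $\Gamma$ is discrete and central. Every element of
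$R$ has the form $\exp X$. If this element is central, then $e^{\ad X}$
is the identity. So $\ad X$ is semisimple with imaginary eigenvalues,
and hence is zero. The center of $R$ is therefore a vector group. If $V$
is the linear span of $\Gamma$ in it, then $V/\Gamma$ is compact and
$R/V$ is exponential.
\end{proof}

We also need the local splitting theorem of Iwasawa and Glu\v{s}kov, see
\cite{Glu57,HM08}. It says that for any locally compact group $G$ there
are a compact subgroup $N$, a simply connected Lie group $L$ and a
continuous homomorphism $\phi:L\to G$ whose image commutes with $N$,
such that $(n,l)\mapsto n\phi(l)$ is an open homomorphism from
$N\times L$ to $G$ with discrete kernel.

\begin{theorem}
\label{T:dichotomy}
The following conditions on a locally compact, second countable group
$G$ are equivalent.
\begin{itemize}
\item[a)] The group $G$ is tame.
\item[b)] Every limit of a null array on $G\times G$ is infinitely
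divisible and has an embeddable translate.
\item[c)] Whenever $\nu_n\to\delta_e$ and $\nu_n^n\to\mu$ in
$\cP(G\times G)$, some translate of $\mu$ has a square root.
\item[d)] The group $G$ contains no model group.
\end{itemize}
The equivalence remains true if $G\times G$ is replaced by
$G\times SO(3)$. For a Lie group $G$, the conditions hold if and only if
the Lie algebra is the direct sum of a compact semisimple ideal and an
exponential ideal.
\end{theorem}

\begin{proof}
If $G$ is tame, then so are $G\times G$ and $G\times SO(3)$. Thus (a)
implies (b) by Theorem~\ref{T:tame}. It is clear that (b) implies (c).

Suppose that (d) fails, and let $\phi:L\to G$ be a homomorphism with
discrete kernel from a model group. The kernel is central, so $\phi(L)$
maps homomorphically onto the quotient of $L$ by its center. This
quotient is $PSL_2(\bR)$ or $E(2)$, and it contains a free monoid on two
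generators by Example~\ref{Ex:groups}. Any lifts of the generators
generate a free monoid in $G$. The group $SO(3)$ contains one too, since
it has a free subgroup of rank two. By Theorem~\ref{T:counterexample},
(c) fails for both products.

Now suppose that (d) holds, and take $N$, $L$ and $\phi$ from the local
splitting theorem. The subgroup $U:=N\phi(L)$ is open and $N$ is normal
in it. Since $N$ is compact, $\phi^{-1}(N)$ is discrete. Hence
$U/N\cong L/\phi^{-1}(N)$ is a connected Lie group with the same Lie
algebra as $L$, and $\phi$ has discrete kernel. By (d), this Lie algebra
satisfies the hypothesis of Lemma~\ref{L:algebra}. Lemma~\ref{L:group}
then provides a compact normal subgroup of $U/N$ with an exponential
quotient. Its inverse image in $U$ is compact, so (a) holds.

For a Lie group, (d) implies the stated decomposition by
Lemma~\ref{L:algebra}, and the decomposition implies (a) by
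Lemma~\ref{L:group} applied to $G^0$.
\end{proof}

\section{Rational convolution semigroups}
\label{S:rational}

We use the following standard theorem, for which see Siebert
\cite{Sie74} and Heyer \cite[Sections~3.4 and~3.5]{Hey77}.

\begin{theorem}
\label{T:Siebert}
Let $(\mu_r)$ be a locally tight rational semigroup on $G$. The set
$\cK$ of limit points of $\mu_r$ as $r\downarrow0$ is a compact,
connected, commutative group under convolution. The closure of
$\{\mu_r\}$ contains a continuous convolution semigroup
$(\mu'_t)_{t\ge0}$ such that $\mu_0'$ is the identity of $\cK$ and
$\mu_r\in\cK\mu'_r$ for all $r$.
\end{theorem}

\begin{corollary}
\label{C:embed}
Let $(\mu_r)$ be a locally tight rational semigroup on $G$.
\begin{itemize}
\item[a)] There is $x\in G$ such that $x\mu_1$ is embeddable.
\item[b)] If $G$ is a Lie group, then $\mu_1$ is embeddable.
\item[c)] If $G$ has no nontrivial compact connected subgroup, then
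$\mu_1$ is embeddable, and $\mu_r$ converges as $r\downarrow0$ to the
Haar measure of a compact subgroup.
\end{itemize}
\end{corollary}

\begin{proof}
The identity of $\cK$ is idempotent, so it is $\omega_K$ for a compact
subgroup $K$. Each element of $\cK$ is invariant under $K$ on both sides
and has an inverse relative to $\omega_K$. It is therefore carried by a
single coset $xK=Kx$. Thus $\cK=\{x\omega_K:x\in K'\}\cong K'/K$ for a
compact group $K'$ in which $K$ is normal. Part (a) follows, since
$\omega_K\mu'_1=\mu'_1$.

If $G$ is a Lie group, then $\cK$ is a torus. So it has a one-parameter
subgroup $(\kappa_t)$ with $\mu_1=\kappa_1\mu_1'$. The closure of
$\{\mu_r\}$ is commutative, and hence $(\kappa_t\mu_t')$ is a continuous
convolution semigroup. This proves (b).

Since $K'/K$ is connected, it is the image of the identity component of
$K'$. Under the hypothesis of (c) it is trivial, and then
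$\mu_r=\mu'_r$ for all $r$.
\end{proof}

\begin{lemma}
\label{L:lift}
Let $V\cong\bR^d$ be a closed normal subgroup of $G$, and let $(\mu_r)$
be a rational semigroup on $G$. Suppose that its image in $G/V$ is
locally tight and converges as $r\downarrow0$ to the Haar measure of a
compact subgroup. Then $(\mu_r)$ is locally tight.
\end{lemma}

\begin{proof}
The measures $\mu_r$, $r\le1$, are divisors of $\{\mu_1\}$. By
Lemma~\ref{L:shift}(b) we can write $\mu_r=v_r\lambda_r$, where
$v_r\in V$ and the $\lambda_r$ are tight. Write $V$ additively and fix a
Euclidean norm on it. Let $\theta(g)$ be the linear map by which $g$
acts on $V$ by conjugation. The set
\[
O:=\{g:\|\theta(g)-I\|<\tfrac1{10}\}
\]
is the inverse image of an open neighborhood of the identity in $G/V$.
So there are $c>0$ and a number $\delta$, the reciprocal of a positive
integer, with $\lambda_r(O)=\mu_r(O)\ge c$ for $r\le\delta$. Choose a
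compact set $C$ with $\lambda_r(C)>1-c/3$ for all $r\le1$.

Let $r+s\le\delta$, and let $\xi$ and $\xi'$ be independent with laws
$\lambda_r$ and $\lambda_s$. Then
$\xi'':=v_{r+s}^{-1}v_r\xi v_s\xi'$ has law $\lambda_{r+s}$. With
positive probability, $\xi\in O$ and $\xi,\xi',\xi''\in C$. On this
event
\[
v_r+\theta(\xi)v_s-v_{r+s}=\xi''(\xi\xi')^{-1}\in V\cap CC^{-1}C^{-1}.
\]
Hence there is a constant $D$ such that
\begin{equation}
\label{E:quasi}
|v_r+v_s-v_{r+s}|\le D+\tfrac1{10}|v_s|,\qquad r+s\le\delta .
\end{equation}

Fix $m$, let $r$ range over $\{\delta/m,2\delta/m,\dots,\delta\}$, and
let $M$ be the largest of the numbers $|v_r|$. For $r\le\delta/2$,
taking $s=r$ in \eqref{E:quasi} gives $|v_r|\le0.55M+D/2$. For
$\delta/2<r<\delta$, taking $s=\delta-r$ then gives
\[
|v_r|\le0.65M+|v_\delta|+3D/2 .
\]
So $0.35M\le|v_\delta|+3D/2$, whatever the value of $m$. It follows that
$\{\mu_r:r\le\delta\}$ is tight. Since
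$\mu_r=\mu_{r\delta}^{1/\delta}$, so is $\{\mu_r:r\le1\}$.
\end{proof}

\section{Exponential groups}
\label{S:exponential}

Let $R$ be an exponential group. By \cite{Dix57,Sai57}, its exponential
map is a diffeomorphism, whose inverse we write as $\log$. In
particular, $R$ has no nontrivial compact subgroup. The terms $R_i$ of
the derived series are closed and connected, the groups $R_i/R_{i+1}$
are vector groups, and the groups $R/R_i$ are exponential. A linear
section at the level of Lie algebras gives a continuous section of
$R\to R/R_i$.

\begin{lemma}
\label{L:center}
There is a continuous map $\cen:\cP(R)\to R$ such that
$\cen(g\sigma)=g\cen(\sigma)$ for all $g\in R$ and $\sigma\in\cP(R)$.
\end{lemma}

\begin{proof}
For $R=\bR^d$, let the $j$-th coordinate of $\cen(\sigma)$ be the unique
solution $t$ of $\int\arctan(u_j-t)\,\sigma(du)=0$.

In general we use induction on the length of the derived series. Let $V$
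be its last nontrivial term, let $q:R\to R/V$ be the quotient map, and
let $s$ be a continuous section of $q$. The map
$\psi(g):=g\,s(q(g))^{-1}$ takes values in $V$ and satisfies
$\psi(vg)=v\psi(g)$ for $v\in V$. Put
\[
x_\sigma:=s\bigl(\cen_{R/V}(q(\sigma))\bigr),\qquad
\cen(\sigma):=x_\sigma\cen_V\bigl(\psi(x_\sigma^{-1}\sigma)\bigr).
\]
These maps are continuous. For $g\in R$ we have
$x_{g\sigma}=gx_\sigma v$ for some $v\in V$. Then
$x_{g\sigma}^{-1}g\sigma=v^{-1}x_\sigma^{-1}\sigma$, and the factors $v$
and $v^{-1}$ cancel in $\cen(g\sigma)$.
\end{proof}

The last lemma is an approximate form of root compactness, a property
that was introduced by B\"oge \cite{Bog64} and is studied in
\cite[Chapter~3]{Hey77}.

\begin{lemma}
\label{L:roots}
Let $x_n\in R$, and let $\beta_{n1},\dots,\beta_{np}\in\cP(R)$ converge
to a common limit $\beta$ as $n\to\infty$. If the measures
$(x_n\beta_{n1})\cdots(x_n\beta_{np})$ are tight, then $(x_n)$ is
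bounded.
\end{lemma}

\begin{proof}
Suppose not, and let $i$ be the largest index for which $(x_n)$ is
bounded modulo $R_i$. Passing to $R/R_{i+1}$, we may assume that
$V:=R_i$ is a vector group. Along a subsequence, $x_n=v_ny_n$ with
$y_n\to y$ in $R$ and $v_n\to\infty$ in $V$. Let $\theta$ denote the
action of $R$ on $V$ by conjugation. For $b_1,\dots,b_p\in R$,
\begin{equation}
\label{E:product}
x_nb_1\cdots x_nb_p=(A_nv_n)\,y_nb_1\cdots y_nb_p,
\end{equation}
where
\[
A_n:=I+\sum_{j=1}^{p-1}\theta(y_nb_1\cdots y_nb_j).
\]

Fix $b$ in the support of $\beta$. The eigenvalues of $\theta(yb)$ are
exponentials of eigenvalues of $\ad\log(yb)$, so none of them has
modulus $1$ unless it equals $1$. Therefore
$\sum_{j=0}^{p-1}\theta(yb)^j$ is invertible. It follows that there is a
bounded open neighborhood $W$ of $b$ such that the inverses of the $A_n$
are uniformly bounded for large $n$ and $b_1,\dots,b_p\in W$. For such
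$b_j$, the product \eqref{E:product} tends to infinity uniformly. But
\[
\liminf_{n\to\infty}\,\beta_{n1}(W)\cdots\beta_{np}(W)\ge\beta(W)^p>0,
\]
and this contradicts tightness.
\end{proof}

\end{document}
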